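\documentclass{elsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{\bf A short proof of extinction under a Dini condition for some semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for $\partial_tu-\Delta u+a_0(x)|u|^{q-1}u=0$, where $0<q<1$ and $a_0(x)\geq d_0\exp\left(-\omega(|x|)/|x|^2\right)$. Belaud and Shishkov proved that every energy solution vanishes in finite time if $\omega$ satisfies the Dini condition. We deduce their theorem from the energy identity and Nash's inequality by integrating one differential inequality. The proof is the same in all dimensions and does not need their assumption on $\omega'$. It also bounds the extinction time and applies to non-radial potentials.
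\end{abstract}

\end{frontmatter}

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of $\mathbb{R}^N$, $N\geq1$, which contains the origin and has a $C^1$ boundary. We are concerned with the extinction of energy solutions of the problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
u_t-\Delta u+a_0(x)|u|^{q-1}u&=&0&\quad\text{in }\Omega\times(0,\infty),\\
\frac{\partial u}{\partial n}&=&0&\quad\text{on }\partial\Omega\times(0,\infty),\\
u(x,0)&=&u_0(x)&\quad\text{in }\Omega,
\end{array}\right.
\end{equation}
with $0<q<1$, a measurable potential $a_0\geq0$, and $u_0\in L_2(\Omega)$. The problem is said to have the time compact support property (TCS-property) if each solution is identically zero after some time. This property holds when $a_0$ is bounded away from zero. It fails when $a_0$ vanishes on an open set, since positive solutions then decay at most exponentially.

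The study of intermediate potentials began with Kondratiev and V\'eron \cite{KV97}, who gave a sufficient condition in terms of the lowest eigenvalues of the operators $-\Delta+2^na_0$. Belaud, Helffer and V\'eron \cite{BHV01} used semi-classical analysis to make it explicit. For potentials satisfying
\begin{equation}\label{minorant}
a_0(x)\geq d_0\exp\Big(-\frac{\omega(|x|)}{|x|^2}\Big)\quad\text{for a.e. }x\in\Omega,\qquad d_0>0,
\end{equation}
their results read as follows.

\begin{proposition}[\cite{BHV01}]
Suppose that equality holds in \eqref{minorant}. If $\omega(r)=r^\alpha$ with $0<\alpha<2$, then \eqref{P} has the TCS-property. If $\omega(r)\to\infty$ as $r\to0$, then solutions with $\inf u_0>0$ do not vanish in finite time.
\end{proposition}

Belaud and Shishkov \cite{BS07} obtained the TCS-property under the Dini condition
\begin{equation}\label{dini}
\int_0^1\frac{\omega(s)}{s}\,ds<\infty
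\end{equation}
and the technical assumption
\begin{equation}\label{tech}
\frac{s\omega'(s)}{\omega(s)}\leq2-\delta\quad\text{for small }s>0,\qquad 0<\delta<2.
\end{equation}
Their main proof uses local energy estimates in space-time regions, a comparison with three ordinary differential equations, and an iteration over shrinking balls. Their second proof, under slightly different technical assumptions, uses $L_\infty$ bounds and spectral asymptotics; see also \cite{Be10}. Stepanova \cite{St14} extended the local energy proof to doubly nonlinear equations.

The work closest to ours is the later paper \cite{BS10} on the Dirichlet problem. With $M(s)=\operatorname{meas}\{x\in\Omega:a_0(x)\leq s\}$, it contains the following criterion.

\begin{proposition}[Th. 1.2 in \cite{BS10}]\label{known}
Let $a_0$ be bounded and let
\begin{equation}\label{measure}
\int_0^1 M(s)^{2/N}\,\frac{ds}{s}<\infty.
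\end{equation}
Then the equation in \eqref{P}, with homogeneous Dirichlet condition, has the TCS-property.
\end{proposition}

Two methods are used in \cite{BS10}. One refines that of \cite{KV97} and gives Proposition~\ref{known} in every dimension. The other bounds from below the least energy of a function with given $L_2$ norm, and integrates the resulting differential inequality. This bound is obtained by modifying the potential, estimating the least energy from above, and studying level sets of almost minimizers through Sobolev or Orlicz embeddings. For $N=1,2$ it requires more than \eqref{measure}. Related energy criteria are found in \cite{BD10,BS22}, and a short proof for the power weights $|x|^\sigma$ is given in \cite{IL23}.

Our purpose is to give a short proof of the theorem of \cite{BS07}. We keep the standing assumptions of that paper:
\begin{itemize}
\item[$(A_1)$] $\omega$ is continuous and nondecreasing on $[0,\infty)$;
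\item[$(A_2)$] $\omega(0)=0$, and $\omega>0$ on $(0,\infty)$;
\item[$(A_3)$] $\omega$ is bounded.
\end{itemize}

\begin{theorem}\label{MR}
Let $a_0$ satisfy \eqref{minorant}, where $\omega$ satisfies $(A_1)$--$(A_3)$ and the Dini condition \eqref{dini}. There is a constant $C=C(\Omega,q,d_0,\omega)$ such that, for every $u_0\in L_2(\Omega)$, every energy solution of \eqref{P} satisfies
\[
u(\cdot,t)=0\quad\text{for all }t>C\big(1+\|u_0\|_{L_2(\Omega)}^{1-q}\big).
\]
\end{theorem}

This is Theorem~1.1 of \cite{BS07}, without \eqref{tech} and with a bound for the extinction time. Section~2 contains the proof. As in \cite{BS10}, we bound the energy from below in terms of the $L_2$ norm. Here the bound follows at once from Nash's inequality, by splitting the $L_1$ norm according to the size of $a_0$. We then encode $\|u(\cdot,t)\|_{L_2(\Omega)}$ by a radius $\rho(t)$ for which
\[
\frac{N+2}{2}\,\rho(t)^2+2\int_0^{\rho(t)}\frac{\omega(s)}{s}\,ds
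\]
decreases at least linearly as long as $u\neq0$. No local energy estimate, iteration, $L_\infty$ bound, spectral estimate or preliminary decay lemma is needed.

The ingredients are classical. The use of an interpolation inequality in the energy identity goes back to Nash \cite{Na58}, and is a standard way to prove extinction when the absorption does not degenerate \cite{ADS02,CG11}. Our treatment of the set where $a_0$ is small is the usual passage from a Nash inequality to a Faber--Krahn inequality; see \cite{BCLS95}.

In Section~3 the same energy bound gives the Neumann analogue of Proposition~\ref{known}.

\begin{proposition}\label{general}
For every $N\geq1$, condition \eqref{measure} implies that problem \eqref{P} has the TCS-property.
\end{proposition}

\section{Proof of the main result}

We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, $|A|$ for the measure of a set $A$, and $B_r$ for the ball $\{|x|<r\}$. The energy of $v\in W_2^1(\Omega)$ is
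\[
E(v)=\int_\Omega\big(|\nabla v|^2+a_0(x)|v|^{1+q}\big)\,dx .
\]

\begin{definition}
A function $u$ is an energy solution of \eqref{P} if $u(\cdot,0)=u_0$ and, for each $T<\infty$, we have $u\in L_2(0,T;W_2^1(\Omega))$, $u_t\in L_2(0,T;(W_2^1(\Omega))^*)$ and
\[
\int_0^T\langle u_t,\varphi\rangle\,dt+\int_0^T\!\!\int_\Omega\big(\nabla u\cdot\nabla\varphi+a_0|u|^{q-1}u\varphi\big)\,dx\,dt=0
\]
for all $\varphi\in L_2(0,T;W_2^1(\Omega))$.
\end{definition}

Put $y(t)=\|u(\cdot,t)\|_2$. For $u$ in this class, $y^2$ is absolutely continuous and $(y^2)'=2\langle u_t,u\rangle$ a.e.\ \cite[Ch.~III, Lemma~1.2]{Te77}. The choice $\varphi=u$, for every $T$, therefore gives the energy identity $(y^2)'=-2E(u)$. In particular $y$ is nonincreasing. If $y(T)>0$, then $y$ is positive and absolutely continuous on $[0,T]$, and
\begin{equation}\label{energy}
-\frac{y'(t)}{y(t)}=\frac{E(u(\cdot,t))}{y(t)^2}\quad\text{for a.e. }t\in(0,T).
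\end{equation}

We use Nash's inequality in the following form, whose short proof is recalled in the Appendix: there is $K=K(\Omega)$ such that
\begin{equation}\label{nash}
\|v\|_2\leq\varepsilon\|\nabla v\|_2+K\varepsilon^{-N/2}\|v\|_1\qquad\forall\,v\in W_2^1(\Omega),\ \forall\,\varepsilon\in(0,1].
\end{equation}
Fix $r_0\in(0,1]$ with $K|B_{r_0}|^{1/2}\leq\frac12$.

\begin{lemma}\label{key}
There is $c=c(\Omega,q)>0$ with the following property. If $0<r\leq r_0$, $s>0$, and the set $Z=\{x\in\Omega:a_0(x)<s\}$ satisfies $|Z|\leq|B_r|$, then
\begin{equation}\label{lower}
\frac{E(v)}{\|v\|_2^2}\geq\frac{c}{r^2}\,\min\Big\{1,\ \frac{s\,r^{N+2}}{\|v\|_2^{1-q}}\Big\}\qquad\forall\,v\in W_2^1(\Omega),\ v\neq0.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
H\"older's inequality, applied on $Z$ and on $\Omega\setminus Z$, gives
\[
\|v\|_1\leq|B_r|^{1/2}\|v\|_2+|\Omega|^{\frac{q}{1+q}}\Big(\frac{E(v)}{s}\Big)^{\frac1{1+q}}.
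\]
Insert this in \eqref{nash} with $\varepsilon=r/r_0$. Since $K\varepsilon^{-N/2}|B_r|^{1/2}=K|B_{r_0}|^{1/2}\leq\frac12$, the term containing $\|v\|_2$ is absorbed by the left-hand side. Thus, with $C_1=C_1(\Omega,q)\geq1$,
\[
\|v\|_2\leq C_1\,r\,E(v)^{1/2}+C_1\,r^{-N/2}\Big(\frac{E(v)}{s}\Big)^{\frac1{1+q}}.
\]
One of the two terms on the right is at least $\frac12\|v\|_2$. With $c=(2C_1)^{-2}$, it follows that
\[
E(v)\geq c\,r^{-2}\|v\|_2^2\qquad\text{or}\qquad E(v)\geq c\,s\,r^{\frac{N(1+q)}2}\|v\|_2^{1+q}.
\]
As $r^{N(1+q)/2}\geq r^N$, either alternative implies \eqref{lower}. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{MR}.}
For $r>0$ put
\[
b(r)=d_0\exp\Big(-2\int_r^\infty\frac{\omega(\tau)}{\tau^3}\,d\tau\Big),\qquad g(r)=r^{N+2}\,b(r).
\]
The integral converges by $(A_3)$. If $|x|\geq r$, the monotonicity of $\omega$ gives
\[
\frac{\omega(|x|)}{|x|^2}=2\int_{|x|}^\infty\frac{\omega(|x|)}{\tau^3}\,d\tau\leq2\int_r^\infty\frac{\omega(\tau)}{\tau^3}\,d\tau .
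\]
Hence $a_0\geq b(r)$ a.e.\ in $\Omega\setminus B_r$, and Lemma~\ref{key} applies with $s=b(r)$ for every $r\in(0,r_0]$. Moreover $g(0+)=0$ and
\begin{equation}\label{g}
r^2\,\frac{g'(r)}{g(r)}=(N+2)\,r+2\,\frac{\omega(r)}{r}>0,
\end{equation}
so $g$ is a $C^1$ diffeomorphism of $(0,r_0]$ onto $(0,g(r_0)]$.

Suppose that $y(T)>0$. Since $y$ is nonincreasing, the relation
\begin{equation}\label{rho}
g(\rho(t))=\beta\,y(t)^{1-q},\qquad\beta=g(r_0)\,\|u_0\|_2^{q-1},
\end{equation}
defines an absolutely continuous function $\rho:[0,T]\to(0,r_0]$ with $\rho(0)=r_0$. Take the logarithmic derivative of \eqref{rho}, and use \eqref{energy} and then \eqref{lower} with $r=\rho(t)$, $s=b(\rho(t))$. We obtain, a.e.\ in $(0,T)$,
\[
-\frac{g'(\rho)}{g(\rho)}\,\rho'=(1-q)\,\frac{E(u)}{y^2}\geq\frac{(1-q)\,c\,\min\{1,\beta\}}{\rho^2}.
\]
Multiply by $\rho^2$ and integrate over $(0,T)$. By \eqref{g},
\[
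(1-q)\,c\,\min\{1,\beta\}\,T\leq\int_{\rho(T)}^{r_0}r^2\,\frac{g'(r)}{g(r)}\,dr\leq\frac{N+2}{2}\,r_0^2+2\int_0^{r_0}\frac{\omega(r)}{r}\,dr .
\]
The right-hand side is finite by \eqref{dini} and does not depend on $u$. Since $1/\beta=\|u_0\|_2^{1-q}/g(r_0)$, we conclude that $y(T)>0$ is possible only if $T\leq C(1+\|u_0\|_2^{1-q})$. \qed

\section{Condition \eqref{measure} and extinction for non-radial potentials}

This section proves Proposition~\ref{general}; it plays no part in the proof of Theorem~\ref{MR}. We now use the level $s$, rather than the radius, as the parameter.

Define $r(s)>0$ by $r(s)^N=s+M(s)/|B_1|$. This function is nondecreasing, and \eqref{measure} gives
\begin{equation}\label{rs}
\int_0^1r(s)^2\,\frac{ds}{s}<\infty .
\end{equation}
In particular $r(0+)=0$, so we can fix $s_0\in(0,1]$ with $r(s_0)\leq r_0$. For $0<s\leq s_0$ we have $M(s)\leq|B_{r(s)}|$ and $r(s)^{N+2}\geq s^{(N+2)/N}\geq s^3$. Lemma~\ref{key} therefore yields
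\begin{equation}\label{lower2}
\frac{E(v)}{\|v\|_2^2}\geq\frac{c}{r(s)^2}\,\min\Big\{1,\ \frac{s^4}{\|v\|_2^{1-q}}\Big\}\qquad\forall\,s\in(0,s_0].
\end{equation}

Suppose that $y(T)>0$, and define $\sigma:[0,T]\to(0,s_0]$ by
\[
\sigma(t)^4=\gamma\,y(t)^{1-q},\qquad\gamma=s_0^4\,\|u_0\|_2^{q-1}.
\]
The function $\sigma$ is nonincreasing and absolutely continuous. By \eqref{energy} and \eqref{lower2} with $s=\sigma(t)$,
\[
-r(\sigma)^2\,\frac{\sigma'}{\sigma}\geq\frac{1-q}{4}\,c\,\min\{1,\gamma\}\quad\text{a.e. in }(0,T).
\]
Integration and the change of variable $s=\sigma(t)$ give
\[
\frac{1-q}{4}\,c\,\min\{1,\gamma\}\,T\leq\int_0^{s_0}r(s)^2\,\frac{ds}{s}.
\]
By \eqref{rs} this bounds $T$, and Proposition~\ref{general} follows. \qed

\begin{remark}
The boundary enters only through \eqref{nash}. For functions vanishing on $\partial\Omega$, the proof below works in any bounded domain, with extension by zero. Hence both results hold for the Dirichlet problem as well, which gives a short proof of Proposition~\ref{known}.
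\end{remark}

\appendix
\section{Appendix}

For completeness we recall the standard proof of Nash's inequality by averaging (cf.\ \cite{BCLS95}).

\begin{lemma}
Inequality \eqref{nash} holds in every bounded domain with $C^1$ boundary.
\end{lemma}

\noindent{\it Proof.}
By the extension theorem \cite[Ch.~VI, Th.~5]{St70}, there is $L=L(\Omega)$ such that each $v\in W_2^1(\Omega)$ has an extension $w\in W_2^1(\mathbb{R}^N)$ with
\[
\|w\|_{L_1(\mathbb{R}^N)}\leq L\|v\|_1,\qquad\|\nabla w\|_{L_2(\mathbb{R}^N)}\leq L\big(\|\nabla v\|_2+\|v\|_2\big).
\]
Let $w_h(x)$ be the mean value of $w$ over the ball $x+B_h$. The translation estimate $\|w(\cdot+z)-w\|_{L_2(\mathbb{R}^N)}\leq|z|\,\|\nabla w\|_{L_2(\mathbb{R}^N)}$ and Young's convolution inequality give
\[
\|w-w_h\|_{L_2(\mathbb{R}^N)}\leq h\|\nabla w\|_{L_2(\mathbb{R}^N)},\qquad\|w_h\|_{L_2(\mathbb{R}^N)}\leq|B_h|^{-1/2}\|w\|_{L_1(\mathbb{R}^N)}.
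\]
Therefore
\[
\|v\|_2\leq Lh\big(\|\nabla v\|_2+\|v\|_2\big)+L|B_h|^{-1/2}\|v\|_1.
\]
Take $h=\varepsilon/(2L)$. Since $Lh\leq\frac12$, we obtain \eqref{nash} with $K=(2L)^{1+N/2}|B_1|^{-1/2}$. \qed

\end{document}
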